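\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cl}{\mathrm{cl}}

\title{Smaller $\AC^0[p]$ Circuits for Majority, with a Matching Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must a depth-$d$ circuit of AND, OR and $\MOD_p$ gates be in order to compute Majority? This has been open since the work of Razborov and Smolensky. For $p=2$, Oliveira, Santhanam and Srinivasan (2019) determined the exponent at depths $3$ and $4$. For $d\ge5$ they placed the size between $\exp(\Omega(n^{1/(2d-4)}))$ and $\exp(\tilde O(n^{1/(3d/2-6)}))$.

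We improve the best known upper bound at every depth $d\ge5$. For every prime $p$, every symmetric function has depth-$d$ circuits of size $\exp(O(n^{1/\kappa}\log n))$, where $\kappa=\lfloor 3d/2\rfloor-2$. We also prove the following.
\begin{itemize}
\item The exponent $1/\kappa$ is optimal at every depth for circuits in which no path from a $\MOD_p$ gate upwards contains two consecutive non-output AND/OR gates. This is one point on a tight trade-off.
\item For randomized circuits, with no structural restriction, the size of Majority is $\exp(\tilde\Theta(n^{1/3}))$ at depth $3$ and $\exp(\tilde\Theta(n^{1/5}))$ at depth $4$.
\end{itemize}
For unrestricted circuits of depth at least $5$, we narrow the gap but do not close it.
\end{abstract}

\section{Introduction}

The Majority function is a standard test of our understanding of constant-depth circuits. For $\AC^0$ circuits, which use only AND and OR gates, its complexity is now known. H\aa stad~\cite{Has} showed that depth $d$ requires size $\exp(\Omega(n^{1/(d-1)}))$. Divide-and-conquer matches this up to a logarithmic factor in the exponent~\cite{KPPY}, and Lecomte and Ramakrishnan~\cite{LR} recently removed that factor.

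Much less is known for $\AC^0[p]$ circuits, which may also count modulo a fixed prime $p$. Razborov~\cite{Raz} and Smolensky~\cite{Smo87,Smo93} proved a lower bound of $\exp(\Omega(n^{1/(2d-2)}))$, which left open whether modular gates are of any use for Majority. Oliveira, Santhanam and Srinivasan showed that they are.

\begin{theorem}[\cite{OSS}]\label{thm:OSS}
Let $p=2$. For $d\ge5$, every symmetric function has depth-$d$ $\AC^0[p]$ circuits of size $\exp(\tilde O(n^{1/(3d/2-6)}))$. For $d\ge3$, Majority requires size $\exp(\Omega(n^{1/(2d-4)}))$. At depths $3$ and $4$, the lower bound is tight up to polylogarithmic factors in the exponent.
\end{theorem}

The upper bound here overtakes divide-and-conquer only when $d\ge11$. We are concerned with the correct exponent at each fixed depth.

\paragraph{Main Result.} Our main result is a single construction that is optimal at depths $3$ and $4$ and improves on both earlier upper bounds at all larger depths. Call a circuit \emph{spaced} if no path from a $\MOD_p$ gate to the output contains two consecutive AND/OR gates, not counting the output gate itself. For example, a constant-depth arithmetic circuit over $\F_2$ whose inputs are computed by arbitrary $\AC^0$ circuits is spaced, once adjacent product gates are merged.

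\begin{theorem}[Main Result]\label{thm:main}
Fix a prime $p$ and $d\ge3$, and let $\kappa=\lfloor3d/2\rfloor-2$. Every symmetric function on $n$ variables has a depth-$d$ $\AC^0[p]$ circuit of size $\exp(O(n^{1/\kappa}\log n))$. These circuits are spaced, and every spaced depth-$d$ circuit for Majority has size $\exp(\Omega(n^{1/\kappa}))$.
\end{theorem}

In the following comparison for Majority with $p=2$, an entry $e$ stands for size $\exp(n^{1/e+o(1)})$.
\[
\begin{array}{l|cccccccc}
\text{depth } d&3&4&5&6&7&8&10&12\\\hline
\text{upper bounds of \cite{KPPY,OSS}}&2&4&4&5&6&7&9&12\\
\text{Theorem~\ref{thm:main}}&2&4&5&7&8&10&13&16\\
\text{unrestricted lower bound of \cite{OSS}}&2&4&6&8&10&12&16&20
\end{array}
\]

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{thm:main} settles the exponent only for spaced circuits. For unrestricted circuits with $d\ge5$, the problem remains open. In particular, we do not improve the leading constant $3/2$.
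\item We prove a more general statement. To each circuit we attach a parameter $\tau\in[1,d-2]$, its \emph{algebraic depth} (Definition~\ref{def:tau}). For every $\tau\le d/2$, the optimal exponent among circuits of algebraic depth at most $\tau$ is exactly $1/(d+\tau-2)$. Any further improvement in the exponent must therefore use algebraic depth greater than $d/2$.
\end{enumerate}
\end{remark}

\paragraph{Applications.}
\begin{enumerate}
\item \textbf{Randomized circuits.} If the circuit may be random and err with probability $1/3$ on each input, the denominator $d+\tau-2$ increases by exactly one. At depths $3$ and $4$ this determines the randomized complexity of Majority with no structural restriction. In both cases the exponent is smaller than the deterministic one.
\item \textbf{Depth saved by modular gates.} There is a monotone function in $\AC^0$ that has polynomial-size $\AC^0[p]$ circuits of depth $d$, but no polynomial-size $\AC^0$ circuits of depth $\lfloor3d/2\rfloor-2$.
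\end{enumerate}

\paragraph{Proof Outline.} The Hamming weight of a string is determined by its residue modulo $q$ together with an estimate of it to within $q$. When $q$ is a power of $p$, the residue is given by low-degree polynomials over $\F_p$. The estimate can be obtained by sampling and amplification, as in the work of O'Donnell and Wimmer~\cite{OW} and Amano~\cite{Ama} (see also~\cite{RS,LSSTV}). Running an algebraic and an approximate computation side by side is the idea behind the upper bound of~\cite{OSS}, and a related combination appears in the work of Alman and Williams~\cite{AW}.

Our gain comes from spending no layer on derandomization or on combining the two computations. We first build a \emph{test} for a given weight. It never accepts a string of another weight, and it accepts each string of the right weight with probability at least $1/2$. One AND gate both joins the two computations and removes all false positives, the latter by a union bound in the style of Ajtai and Ben-Or~\cite{AB}. We then split the input into blocks, and use one OR gate both to guess the block weights and to remove the false negatives. Covering by random one-sided tests is also the framework of~\cite{LR}.

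For the lower bound, a random restriction simplifies the parts of the circuit that contain no modular gates, and the rest is approximated by polynomials. We finish with a closure argument based on the theorem of Nie and Wang~\cite{NW}, as in~\cite{KS,Sri}. Restrictions and one-sided approximations are, to our knowledge, also the ingredients of the lower bound in~\cite{OSS}. What we add is a choice of restriction that depends on $\tau$, which makes the bound meet the construction.

\section{Preliminaries}

Throughout, the prime $p$ and the depth parameters are fixed, and asymptotic notation may hide constants depending on them. We assume that $n$ is sufficiently large. Polynomials are over $\F_p$, and $|x|$ denotes the Hamming weight of $x$. The function $\Maj_n$ accepts $x$ if $|x|>n/2$. More generally, a \emph{majority function} on $m$ variables is any Boolean function that is $0$ at weights below $m/2$ and $1$ at weights above $m/2$.

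\subsection{Circuits and algebraic depth}

The leaves of a circuit are variables and constants. Its gates are AND, OR and $\MOD_p$ gates of unbounded fan-in. A $\MOD_p$ gate outputs $1$ if the number of its input wires carrying $1$ is not divisible by $p$. Wires, including the output wire, may be negated at no cost, and parallel wires are allowed. The size of a circuit is its number of gates. The height $\hgt(g)$ of a node is $0$ for a leaf, and otherwise one more than the largest height of a child. The depth of the circuit is the height of its output gate.

A node is \emph{modular} if it is a $\MOD_p$ gate or has one below it. All other nodes are \emph{plain}.

\begin{definition}[Algebraic depth]\label{def:tau}
For a node $g$, define
\[
\tau(g)=\begin{cases}
0&\text{if $g$ is a leaf,}\\
1&\text{if $g$ is a plain gate,}\\
\max\{\tau(g'):g'\text{ a child of }g\}&\text{if $g$ is a $\MOD_p$ gate,}\\
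1+\max\{\tau(g'):g'\text{ a modular child of }g\}&\text{if $g$ is a modular AND/OR gate.}
\end{cases}
\]
The \emph{algebraic depth} $\tau(C)$ of a circuit $C$ is the maximum of $1$ and the values $\tau(g)$ over the children $g$ of its output gate.
\end{definition}

\begin{observation}\label{obs:tau}
If $C$ has depth at most $d$, where $d\ge3$, then $\tau(C)\le d-2$. If $C$ is also spaced, then $\tau(C)\le\lfloor d/2\rfloor$.
\end{observation}

\begin{proof}
By induction, $\tau(g)\le\hgt(g)$ for every node and $\tau(g)\le\hgt(g)-1$ for every modular node. Plain nodes have $\tau(g)\le1\le d-2$, so the first claim follows.

In a spaced circuit, every modular child of a non-output AND/OR gate is a $\MOD_p$ gate. Induction now gives $\tau(g)\le\lfloor\hgt(g)/2\rfloor$ for $\MOD_p$ gates and $\tau(g)\le\lceil\hgt(g)/2\rceil$ for all non-output nodes. The children of the output gate have height at most $d-1$, which proves the second claim.
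\end{proof}

\subsection{Polynomials}

If a polynomial $P$ has $M$ monomials, then the condition $P(y)\ne0$ on Boolean inputs is computed by a $\MOD_p$ gate over at most $M$ AND gates. The coefficients are realized by parallel wires.

\begin{fact}\label{fac:periodic}
Let $r$ be a power of $p$. A Boolean function of $y\in\{0,1\}^m$ that depends only on $|y|\bmod r$ is a polynomial of degree less than $r$.
\end{fact}

\begin{proof}
The elementary symmetric polynomial of degree $i$ takes the value $\binom{|y|}{i}$. For $i<r$, Lucas's theorem shows that this value modulo $p$ depends only on $|y|\bmod r$. The matrix $\big(\binom wi\big)_{0\le w,i<r}$ is triangular with unit diagonal, so these $r$ polynomials span all functions of $|y|\bmod r$.
\end{proof}

\begin{fact}[Razborov~\cite{Raz}, Smolensky~\cite{Smo87}]\label{fac:raz}
For all $N,L\ge1$ there is a random polynomial $\bm R$ of degree at most $(p-1)L$ such that $\Pr[\bm R(y)\ne\mathrm{OR}(y)]\le2^{-L}$ for every $y\in\{0,1\}^N$. The same holds for AND.
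\end{fact}

\begin{theorem}[Smolensky~\cite{Smo93}]\label{thm:smo}
A polynomial of degree $D$ agrees with a majority function on at most a $1/2+O((D+1)/\sqrt m)$ fraction of $\{0,1\}^m$.
\end{theorem}

For $E\subseteq\{0,1\}^m$, let $\cl_D(E)$ be the set of common zeros in $\{0,1\}^m$ of all polynomials of degree at most $D$ that vanish on $E$.

\begin{theorem}[Nie and Wang~\cite{NW}; see {\cite[Theorem A.1]{KS}}]\label{thm:NW}
For $0\le D\le m$, we have $|\cl_D(E)|\le2^m|E|/\sum_{i\le D}\binom mi$.
\end{theorem}

\subsection{Restrictions}

A \emph{$\rho$-random restriction} leaves each variable free with probability $\rho$ and otherwise sets it to a uniformly random bit, independently for all variables. The composition of independent $\rho_1$-random and $\rho_2$-random restrictions is $\rho_1\rho_2$-random.

\begin{lemma}[Switching lemma~\cite{Has}; see also~\cite{Bea}]\label{lem:switch}
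There is an absolute constant $c_0\ge1$ with the following property. Under a $\rho$-random restriction, a DNF or CNF of width $w$ has decision tree depth greater than $\ell$ with probability at most $(c_0\rho w)^\ell$.
\end{lemma}

A decision tree of depth $\ell$ can be written as a DNF of width $\ell$, as a CNF of width $\ell$, and as a polynomial of degree at most $\ell$.

\section{The Main Theorem}

In this section we prove the following two statements. Taking $\tau=\lfloor d/2\rfloor$ and using Observation~\ref{obs:tau} gives Theorem~\ref{thm:main}.

\begin{theorem}[Upper bound]\label{thm:ub}
Let $d\ge3$ and let $\tau$ be an integer with $1\le\tau\le d/2$. Every symmetric function on $n$ variables has a spaced circuit of depth at most $d$, algebraic depth at most $\tau$, and size $\exp(O(n^{1/(d+\tau-2)}\log n))$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lb}
Let $d\ge3$ and let $\tau$ be an integer with $1\le\tau\le d-2$. Every circuit for $\Maj_n$ of depth at most $d$ and algebraic depth at most $\tau$ has size $\exp(\Omega(n^{1/(d+\tau-2)}))$.
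\end{theorem}

\subsection{A special case: testing one weight}

We first show how to certify that a string has one prescribed weight. In this subsection, $\lambda>1$ is a real parameter and $0\le w\le m\le n$ are integers with $m\ge1$. We let $r$ be the least power of $p$ with $r\ge\lambda$, so that $r\le p\lambda$.

\begin{lemma}[Weight test]\label{lem:test}
Fix $h\ge1$ and $k\ge0$, and assume that $m\le2\lambda^{h+k}$. There is a random circuit $\bm T$ on $m$ variables, of size $n^{O(\lambda)}$, with the following properties.
\begin{enumerate}
\item With probability $1$, the circuit $\bm T$ rejects every $x$ with $|x|\ne w$.
\item Every $x$ with $|x|=w$ is accepted with probability at least $1/2$.
\item $\bm T$ is an AND of plain nodes of height at most $h$ and of $k$ $\MOD_p$ gates. Each of the latter has height at most $2k$ and $\tau$-value at most $k$, and below it the gates alternate between AND and $\MOD_p$.
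\end{enumerate}
\end{lemma}

We need two lemmas, one for the residue of $|x|$ and one for its approximate value.

\begin{lemma}[Digits]\label{lem:digits}
Fix $k\ge1$. There is a circuit of size $n^{O(\lambda)}$, made of alternating layers of AND and $\MOD_p$ gates, that computes strings $y^{(0)},\dots,y^{(k-1)}\in\{0,1\}^m$ and bits $D_0,\dots,D_{k-1}$ from $x\in\{0,1\}^m$, such that the following hold.
\begin{enumerate}
\item $D_0\cdots D_{k-1}=1$ if and only if $|x|\equiv w\pmod{r^k}$.
\item $D_i$ is a polynomial of degree less than $r$ in $y^{(i)}$, and $y^{(i)}$ does not depend on $w$.
\item The coordinates of $y^{(i)}$ are nodes of height at most $2i$ and $\tau$-value at most $i$. The bit $D_i$ is a $\MOD_p$ gate of height at most $2i+2$ and $\tau$-value at most $i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\{0,1\}^m$, define $c(y)\in\{0,1\}^m$ by
\[
c(y)_a=y_a\cdot\mathbf 1[\,y_1+\dots+y_a\equiv0\pmod r\,].
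\]
This keeps every $r$th one of $y$, so $|c(y)|=\lfloor|y|/r\rfloor$. By Fact~\ref{fac:periodic}, each coordinate of $c$ has degree at most $r$. Hence $c$ is computed by a layer of at most $(m+1)^r=n^{O(\lambda)}$ AND gates followed by a layer of $m$ $\MOD_p$ gates.

Set $y^{(0)}=x$ and $y^{(i+1)}=c(y^{(i)})$. Then $|y^{(i)}|=\lfloor|x|/r^i\rfloor$. Let $D_i$ indicate that $|y^{(i)}|\equiv\lfloor w/r^i\rfloor\pmod r$, that is, that $|x|$ and $w$ have the same $i$th digit in base $r$. Item~1 is immediate, and item~2 follows from Fact~\ref{fac:periodic}. Each pair of layers adds at most two to the height and at most one to $\tau$, which gives item~3.
\end{proof}

Say that a random formula \emph{$(\alpha,\beta)$-separates} an ordered pair of sets $(U,V)$ if it accepts each point of $U$ with probability at most $\alpha$, and each point of $V$ with probability at least $\beta$. The next lemma is a version of the amplifier of~\cite{OW,Ama}, stopped while the acceptance probabilities are still exponentially small.

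\begin{lemma}[Amplifier]\label{lem:amp}
Fix $h\ge1$, and let
\[
X=\{x\in\{0,1\}^m:|x|\le w\},\qquad Y=\{x\in\{0,1\}^m:|x|\ge w+m/(2\lambda^h)\}.
\]
Let $(U,V)$ be either $(X,Y)$ or $(Y,X)$. For some $\beta\in[n^{-O(\lambda)},1]$, there is a random $\AC^0$ formula of depth $h$ and size $n^{O(\lambda)}$, with an AND gate at the top, that $(\beta n^{-3},\beta)$-separates $(U,V)$.
\end{lemma}

\begin{proof}
Put $\delta=1/(2\lambda^h)$ and $t=12\lambda\ln n$. Let $\bm F_0$ be a uniformly random entry of the list consisting of $x_1,\dots,x_m$, then $m-w$ ones, then $w$ zeros. It equals $1$ with probability $(m+|x|-w)/(2m)$. Thus $\bm F_0$ $(\frac12,\frac{1+\delta}2)$-separates $(X,Y)$, and its negation $(\frac{1-\delta}2,\frac12)$-separates $(Y,X)$. In both cases the parameters satisfy $\alpha\le\frac12\le\beta$, and the \emph{gap} $\gamma=1-\alpha/\beta$ is at least $\delta/2$.

Suppose that $\bm F$ $(\alpha,\beta)$-separates a pair, where $\alpha\le1/2$ and $\alpha<\beta$. Let $\bm F'$ be the AND of the negations of $N=\lceil t/\beta\rceil$ independent copies of $\bm F$. Then $\bm F'$ $(\alpha',\beta')$-separates the reversed pair, where
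\[
\alpha'=(1-\beta)^N\le e^{-t}\le\tfrac12,\qquad\beta'=(1-\alpha)^N\ge e^{-2\alpha N}\ge e^{-2t-2}.
\]
Since $(1-\beta)/(1-\alpha)\le1-(\beta-\alpha)$, we also have
\begin{equation}\label{eq:ratio}
\alpha'/\beta'\le e^{-N(\beta-\alpha)}\le e^{-t\gamma}.
\end{equation}
So the new gap is at least $1-e^{-t\gamma}\ge\frac12\min\{t\gamma,1\}$.

Apply this step $h$ times, starting from $\bm F_0$ or its negation so that the final pair is $(U,V)$. By induction, the gap after $i$ steps is at least $\min\{(t/2)^i\delta/2,\,1/2\}$. Applying~\eqref{eq:ratio} to the last step, the final parameters satisfy
\[
\alpha/\beta\le\exp\big(-\min\{(t/2)^h\delta,\,t/2\}\big)\le n^{-3},
\]
because $(t/2)^h\delta=(6\ln n)^h/2\ge3\ln n$. At every step $\beta\ge e^{-2t-2}$, so every fan-in is $n^{O(\lambda)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Take the formula of Lemma~\ref{lem:amp} for $(U,V)=(X,Y)$. Let $\bm W^+$ be the AND of the negations of $\lceil n/\beta\rceil\le2n/\beta$ independent copies of it. A fixed $x\in X$ is rejected with probability at most $2n^{-2}$. A fixed $x\in Y$ is accepted with probability at most $e^{-n}$. By a union bound, the probability that $\bm W^+$ accepts some point of $Y$ is at most $(2/e)^n$. When this happens, we add the constant $0$ to the inputs of the top gate.

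Now $\bm W^+$ always rejects all of $Y$, and it accepts each point of $X$ with probability at least $3/4$. Define $\bm W^-$ in the same way, with the variables negated and $m-w$ in place of $w$. Set
\[
\bm T=\bm W^+\wedge\bm W^-\wedge D_0\wedge\dots\wedge D_{k-1},
\]
where the $D_i$ come from Lemma~\ref{lem:digits} and the top gates of $\bm W^\pm$ are merged into the outer AND. Items~2 and~3 hold by construction. If $\bm T$ accepts $x$, then $|x|\equiv w\pmod{r^k}$ and
\[
\big||x|-w\big|<m/(2\lambda^h)\le\lambda^k\le r^k .
\]
Hence $|x|=w$, which proves item~1.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $f$ be symmetric. Put $h=d-2$, $k=\tau-1$ and $\lambda=n^{1/(h+k+1)}$, and note that $h+k+1=d+\tau-2$. Split the variables into $b=\lceil\lambda\rceil$ nonempty blocks, each of size at most $\lceil n/b\rceil\le2\lambda^{h+k}$.

Call a tuple $\vec w=(w_1,\dots,w_b)$ of possible block weights \emph{accepting} if $f$ equals $1$ at weight $w_1+\dots+w_b$. For such a tuple, let $\bm T_{\vec w}$ be the AND of $b$ independent tests from Lemma~\ref{lem:test}, where the $i$th test checks that block $i$ has weight $w_i$. We merge their top gates into a single AND gate. The circuit $\bm T_{\vec w}$ accepts only inputs with block weights $\vec w$, and it accepts each of them with probability at least $2^{-b}$.

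Let $\bm C$ be the OR, over all accepting $\vec w$, of $n2^b$ independent copies of $\bm T_{\vec w}$. This circuit never accepts a point of $f^{-1}(0)$. It rejects a fixed point of $f^{-1}(1)$ with probability at most $e^{-n}<2^{-n}$. So some outcome $C$ of $\bm C$ computes $f$.

The size of $C$ is at most $(n+1)^b\cdot n2^b\cdot n^{O(\lambda)}=n^{O(\lambda)}$. Its depth is at most $2+\max\{h,2k\}=d$, because $\tau\le d/2$. By item~3 of Lemma~\ref{lem:test}, the circuit is spaced, and each child of the output gate has $\tau$-value at most $k+1=\tau$.
\end{proof}

\subsection{Tightness of the construction}\label{sec:tight}

We now prove Theorem~\ref{thm:lb}. Fix a size bound $S$, and set
\[
s=\lceil\log_2(S+n+1)\rceil,\qquad \ell=2s+10,\qquad j=d-1-\tau,\qquad\rho=\frac1{2c_0}\cdot\frac1{(2c_0\ell)^{j}} .
\]
It suffices to show that $n=O(s^{d+\tau-2})$. If $\rho n<2s+8$, then $n=O(s^{j+1})$ and we are done, since $j+1\le d+\tau-2$. So we assume that $\rho n\ge2s+8$.

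Call a restriction \emph{balanced} if it leaves at least $\rho n/2$ variables free, and the number of variables set to $1$ exceeds the number set to $0$ by zero or one. A balanced restriction turns $\Maj_n$ into a majority function on the free variables.

A $\rho$-random restriction is balanced with probability at least $1/(2(n+1))$. Indeed, by Chebyshev's inequality it leaves enough variables free with probability at least $1/2$. Given that $u$ variables are fixed, the number of ones equals $\lceil u/2\rceil$, a mode of its distribution, with probability at least $1/(n+1)$. Let $\bm\pi$ be a $\rho$-random restriction conditioned on being balanced.

\begin{lemma}\label{lem:simplify}
Let $C$ have size at most $S$, depth at most $d$ and algebraic depth at most $\tau$. With probability at least $0.99$ over $\bm\pi$, the following holds. There are jointly distributed random polynomials $\bm P_g$ of degree $O(s^\tau)$ in the free variables, one for each child $g$ of the output gate, such that for every assignment $y$ to the free variables,
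\[
\Pr\big[\bm P_g(y)=g|_{\bm\pi}(y)\text{ for all such }g\big]\ge1-2^{-8s}.
\]
\end{lemma}

\begin{proof}
For each non-output modular AND/OR gate $g$ that has plain children, introduce an auxiliary gate $g^\circ$ of the same type, whose inputs are the wires from those children. This gate is plain, and $\hgt(g^\circ)\le\hgt(g)$. There are now at most $2S$ gates.

\smallskip\noindent\emph{The restriction.} We claim that, with probability at least $0.99$, every plain gate of height at most $j+1$ has decision tree depth at most $\ell$ under $\bm\pi$.

First consider an unconditioned $\rho$-random restriction. Generate it in $j+1$ rounds, with parameter $1/(2c_0)$ in the first round and $1/(2c_0\ell)$ in the others. A plain gate of height $1$ is a DNF or CNF of width $1$. If all plain gates of height at most $i$ have decision tree depth at most $\ell$ after round $i$, then each plain gate of height $i+1$ is a DNF or CNF of width $\ell$. In either case, Lemma~\ref{lem:switch} shows that the gate fails to simplify in its own round with probability at most $2^{-\ell}$. So the total failure probability is at most $2S2^{-\ell}$. After conditioning on being balanced, it is at most $4S(n+1)2^{-\ell}\le2^{-8}$. This proves the claim. Fix a restriction for which it holds.

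\smallskip\noindent\emph{The polynomials.} For each non-output node $g$, let
\[
e(g)=\max\{\tau(g),\,\hgt(g)-j\}.
\]
We define $\bm P_g$ of degree $O(s^{e(g)})$ by induction on height, first for plain nodes and then for modular ones. A negated wire from a node $g'$ is represented by $1-\bm P_{g'}$. We use Fact~\ref{fac:raz} with $L=10s$.
\begin{itemize}
\item A leaf is represented by itself.
\item A plain gate of height at most $j+1$ is represented exactly, in degree at most $\ell$. Here $e(g)=1$.
\item If $g$ is plain and $\hgt(g)>j+1$, then each child $g'$ has $e(g')\le e(g)-1$. We apply the polynomial of Fact~\ref{fac:raz} to the polynomials of its input wires.
\item If $g$ is a $\MOD_p$ gate, then each child has $e(g')\le e(g)$. We take the $(p-1)$th power of the sum of the polynomials of its input wires.
\item If $g$ is a modular OR gate, then each \emph{modular} child has $e(g')\le e(g)-1$, and $e(g^\circ)\le e(g)$. Let $\bm R_g$ be obtained by applying Fact~\ref{fac:raz} to the wires from the modular children. We set $\bm P_g=1-(1-\bm P_{g^\circ})(1-\bm R_g)$, omitting the first factor if $g$ has no plain child. Modular AND gates are treated dually.
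\end{itemize}
Fact~\ref{fac:raz} is used at most $2S$ times. So on any fixed input, all the polynomials are correct except with probability at most $2S2^{-10s}\le2^{-8s}$. Finally, a child $g$ of the output gate has $\tau(g)\le\tau$ and $\hgt(g)-j\le\tau$, so $e(g)\le\tau$.
\end{proof}

We cannot afford to approximate the output gate with such a small error. The next lemma lets us pass to one of its children instead. Its proof follows the closure argument of~\cite{KS,Sri}.

\begin{lemma}\label{lem:onesided}
Assume that $\log_2(m+1)\le s\le m$. Let $P$ be a polynomial that is non-zero at $2^{m-3s}$ or more points of $\{0,1\}^m$, of which at most $2^{m-8s}$ have weight less than $m/2$. Then $\deg(P)\ge\sqrt{ms}/2-1$.
\end{lemma}

\begin{proof}
Let $E=\{y:|y|<m/2,\ P(y)\ne0\}$ and $D=\lceil(m-\sqrt{ms})/2\rceil$. Then $0\le D\le m$ and $|m/2-D|\le\sqrt{ms}/2$. The binary entropy function satisfies $H(1/2-u)\ge1-4u^2$, so
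\[
\binom mD\ge\frac{2^{mH(D/m)}}{m+1}\ge2^{m-2s}.
\]
By Theorem~\ref{thm:NW}, $|\cl_D(E)|\le2^{m-6s}<2^{m-3s}$. Hence $P$ is non-zero at some point $a\notin\cl_D(E)$. Choose $Q$ of degree at most $D$ that vanishes on $E$ but not at $a$.

The function $PQ$ is non-zero at $a$ and vanishes at all points of weight less than $m/2$. Consider a monomial of least degree in its multilinear representation. The function is non-zero at the indicator vector of this monomial, so the monomial has degree at least $m/2$. Thus $\deg(P)\ge m/2-D\ge\sqrt{ms}/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $C$ have size $S$. Fix a balanced restriction for which the conclusion of Lemma~\ref{lem:simplify} holds. The restricted circuit computes a majority function $f$ on $m\ge\rho n/2\ge s$ variables. Note that $f$ equals $1$ on at least a quarter of the cube.

We look for a Boolean function $G\le f$ that equals $1$ on at least a $2^{-2s}$ fraction of the cube, and that is computed at every point, with error at most $2^{-8s}$, by a random polynomial of degree $O(s^\tau)$. By De Morgan's laws there are three cases.
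\begin{itemize}
\item The output is a $\MOD_p$ gate or its negation. Take $G=f$. Its polynomial is the $(p-1)$th power of the sum of the polynomials of the input wires, or one minus this.
\item The output is an OR gate. It has at most $2(S+n+1)\le2^{s+1}$ distinct input wires, each computing a function that is at most $f$. One of them equals $1$ on at least a $2^{-s-3}\ge2^{-2s}$ fraction of the cube. Take this function as $G$.
\item The output is an AND gate. Negate the output and all the free variables. The result again computes a majority function, and we are in the previous case.
\end{itemize}

By averaging, some fixed polynomial $P$ of degree $O(s^\tau)$ differs from $G$ on at most a $2^{-8s}$ fraction of the cube. Since $G$ vanishes at weights below $m/2$, Lemma~\ref{lem:onesided} applies to $P$. It gives $\sqrt{ms}=O(s^\tau)$, so $m=O(s^{2\tau-1})$. Therefore
\[
n\le2m/\rho=O(s^{j+2\tau-1})=O(s^{d+\tau-2}).\qedhere
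\]
\end{proof}

\begin{remark}
With $\tau=1$, Theorem~\ref{thm:lb} contains H\aa stad's bound for Majority. With $\tau=d-2$, it applies to every circuit by Observation~\ref{obs:tau}, and gives the lower bound of Theorem~\ref{thm:OSS}. These two endpoints are not new.
\end{remark}

\section{Applications}

\subsection{Tight Bounds for Randomized Circuits}

A \emph{randomized circuit} for $f$ is a distribution over circuits that gives the value $f(x)$ with probability at least $2/3$, for every input $x$. Bounds on size, depth and algebraic depth are required to hold for every circuit in the support.

\begin{theorem}\label{thm:rand}
Let $d\ge3$ and let $\tau\ge1$ be an integer. Consider randomized circuits of depth at most $d$ and algebraic depth at most $\tau$.
\begin{enumerate}
\item If $\tau\le d/2$, every symmetric function has such circuits of size $\exp(O(n^{1/(d+\tau-1)}\log^2n))$.
\item If $\tau\le d-2$, such circuits for $\Maj_n$ require size $\exp(\Omega(n^{1/(d+\tau-1)}))$.
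\end{enumerate}
\end{theorem}

\begin{proof}
For item~1, put $h=d-1$, $k=\tau$, $m=n$ and $\lambda=n^{1/(h+k)}$. Let $r$ be the least power of $p$ with $r\ge\lambda$. Note that $n/(2\lambda^h)<r^k$.

Fix a weight $w$, and take the formula of Lemma~\ref{lem:amp} for $(U,V)=(Y,X)$. Consider the OR of $\lceil(2\ln n)/\beta\rceil$ independent copies of it. This OR is $1$ at a given point of $X$, and $0$ at a given point of $Y$, in each case except with probability at most $n^{-2}$. Replace the OR by the polynomial of Fact~\ref{fac:raz} with $L=\lceil2\log_2n\rceil$. We obtain a polynomial $\bm A_w$ of degree $O(\log n)$ in the outputs of the copies. For each $x$, except with probability at most $2n^{-2}$, it equals $1$ if $|x|\le w$ and equals $0$ if $|x|\ge w+r^k$.

Negating the variables gives a similar polynomial $\bm B_w$, which equals $1$ if $|x|\ge w$ and equals $0$ if $|x|\le w-r^k$, with the same error. Let $D_{w,0},\dots,D_{w,k-1}$ be the polynomials of Lemma~\ref{lem:digits} for the weight $w$. If the symmetric function $f$ accepts exactly the weights in a set $I$, define
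\[
\bm P=\sum_{w\in I}\bm A_w\,\bm B_w\prod_{i<k}D_{w,i}.
\]

Fix $x$. The term with $w=|x|$, if present, equals $1$ except with probability at most $4n^{-2}$. For any other $w$, either $w\not\equiv|x|\pmod{r^k}$ and the term is $0$, or $\big||x|-w\big|\ge r^k$ and the term is $0$ except with probability at most $2n^{-2}$. Hence $\bm P=f(x)$ with probability $1-O(1/n)$.

The polynomial $\bm P$ has two kinds of variables. It has degree $O(\log n)$ in the outputs of $n^{O(\lambda)}$ plain AND gates of height $d-1$. It has degree at most $kr$ in the $kn$ coordinates of $y^{(0)},\dots,y^{(k-1)}$, which have height at most $2k-2\le d-2$. So $\bm P$ has $\exp(O(\lambda\log^2n))$ monomials. After absorbing the AND gates of the first kind, each monomial is a single AND gate of height at most $d-1$ and $\tau$-value at most $k$. One $\MOD_p$ gate on top completes the circuit.

For item~2, we use the notation of Section~\ref{sec:tight}, and we may again assume that $\rho n\ge2s+8$. The distribution of $\bm\pi$ does not depend on the circuit. By averaging, there is a balanced restriction for which the conclusion of Lemma~\ref{lem:simplify} holds with probability at least $0.99$ over the random circuit. Fix it, and let $m\ge\rho n/2$ be its number of free variables.

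For each circuit for which the conclusion holds, compose the polynomials $\bm P_g$ with a polynomial for the output gate. For a $\MOD_p$ gate this is exact, and for an AND/OR gate we use Fact~\ref{fac:raz} with $L=7$. For all other circuits, use the zero polynomial. The resulting random polynomial has degree $O(s^\tau)$. It computes a majority function on $m$ variables with error at most $1/3+0.01+2^{-7}+2^{-8s}<0.4$ at every point. By averaging and Theorem~\ref{thm:smo}, $m=O(s^{2\tau})$. Hence $n\le2m/\rho=O(s^{d+\tau-1})$.
\end{proof}

For $d\in\{3,4\}$ we have $d-2=\lfloor d/2\rfloor$. By Observation~\ref{obs:tau}, the bound on algebraic depth then holds for every circuit, and we obtain the following.

\begin{corollary}
For every prime $p$, the minimum size of a randomized $\AC^0[p]$ circuit for $\Maj_n$ is $\exp(\tilde\Theta(n^{1/3}))$ at depth $3$ and $\exp(\tilde\Theta(n^{1/5}))$ at depth $4$.
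\end{corollary}

The corresponding deterministic exponents are $1/2$ and $1/4$.

\subsection{Depth Saved by Modular Gates}

\begin{corollary}
Let $d\ge4$ and $\kappa=\lfloor3d/2\rfloor-2$. There is a monotone function on $N$ variables that has polynomial-size $\AC^0[p]$ circuits of depth $d$ and polynomial-size $\AC^0$ circuits of depth $\kappa+1$, but no polynomial-size $\AC^0$ circuits of depth $\kappa$.
\end{corollary}

\begin{proof}
Take the Majority of the first $n=\lfloor(\log N/\log\log N)^\kappa\rfloor$ variables, so that $n^{1/\kappa}\log n=O(\log N)$. The first upper bound follows from Theorem~\ref{thm:main}. The second follows from Theorem~\ref{thm:ub} at depth $\kappa+1$ with $\tau=1$, where the construction uses no modular gates. By H\aa stad's bound, an $\AC^0$ circuit of depth $\kappa$ needs size $\exp(\Omega(n^{1/(\kappa-1)}))=N^{\omega(1)}$.
\end{proof}

\end{document}
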